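\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\par\noindent\textbf{Proof.}\ }{\hfill$\blacksquare$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cci}{C^\infty_c}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\SLG}{\mathsf{SLG}}
\newcommand{\Ec}{\mathsf{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\op}{\mathrm{op}}

\begin{document}
\title{Functoriality and K-theory of groupoid $C^*$-algebras under
Morita equivalence of Poisson manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
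\maketitle

\textbf{Abstract}
A Lie groupoid $G$ has a $C^*$-algebra $C^*(G)$ and a Poisson manifold
$A^*(G)$, and Landsman showed that a Morita equivalence of groupoids acts
functorially on both. We prove that the Poisson manifold alone suffices in
E-theory. For source simply connected $G$ and $H$, every Morita equivalence
between $A^*(G)$ and $A^*(H)$, whether or not it comes from the groupoids,
determines an invertible element of $E(C^*(G),C^*(H))$. This assignment is a
functor, and it reproduces Landsman's bimodules on equivalences of groupoids.
In particular, the K-theory of $C^*(G)$ is a Morita invariant of $A^*(G)$.
No amenability or Baum--Connes hypothesis is needed.

\section{Introduction}
The $C^*$-algebra $C^*(G)$ of a Lie groupoid is a quantization of the dual
$A^*(G)$ of its Lie algebroid. Landsman \cite{L1,L2} compared the two
constructions as $G$ varies. He assigned to a suitable $G$-$H$ bibundle $M$ a
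Hilbert bimodule $\CE(M)$ and a dual pair $T^*M$, compatibly with tensor
products. Consequently, Morita equivalent groupoids have Morita equivalent
$C^*$-algebras, as was known from \cite{MRW}. If they are source simply
connected, their Poisson manifolds are Morita equivalent in the sense of Xu
\cite{X2} as well.

Both conclusions start from an equivalence of groupoids, and the Poisson
manifolds have many other equivalences. For a first example, let a simply
connected Lie group $K$ act linearly on $V\neq0$. The action groupoid
$K\ltimes V$ and the group $K\ltimes V^*$ are not Morita equivalent, yet they
have the same Poisson manifold. Here a Fourier transform identifies the
$C^*$-algebras. For a second example, any symplectomorphism $T^*X\to T^*Y$
identifies the Poisson manifolds of the tangent groupoids of $X$ and $Y$. It
need not respect fibers or zero sections, and no Fourier transform is
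available.

Landsman later asked whether quantization is itself a functor \cite{L3}. An
example of Weinstein involving noncommutative tori rules out Hilbert bimodules
as the arrows of the target, if all integrable Poisson manifolds are admitted.
Landsman therefore conjectured that there is a functor from Poisson manifolds
and dual pairs to Kasparov's category which sends $A^*(G)$ to $C^*(G)$. He
pointed out that Morita equivalent Poisson manifolds would then have
quantizations with the same K-theory. A related question of Hawkins \cite{Haw}
is how far the algebra that quantizes a symplectic groupoid depends on the
polarization.

We prove the E-theory form of Landsman's conjecture for all invertible arrows
between the objects $A^*(G)$. More generally, for arbitrary Lie groupoids $G$
and $H$, we attach to every symplectic Morita equivalence $S$ between the
cotangent groupoids $T^*G$ and $T^*H$ an invertible class
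\[
Q(S)\in E(C^*(G),C^*(H)).
\]
The map $Q$ respects composition, and $Q(T^*M)=[\CE(M)]$ for every equivalence
bibundle $M$. Thus on Morita equivalences the functor $C^*$ of \cite{L2}, read
in E-theory, factors through the functor $A^*$. For amenable groupoids the
classes lie in KK-theory, as conjectured. We use full $C^*$-algebras
throughout. We do not treat noninvertible dual pairs, and we do not know
whether $C^*(G)$ and $C^*(H)$ must be Morita equivalent.

The earlier extensions of \cite{L2} known to us all start from a map or a
correspondence of groupoids. This applies to \cite{Tu,Hol}, which relax the
conditions on groupoids and bibundles, and to \cite{L3,Fei}, where the
classical arrows are by definition of the form $T^*M$. It also applies to the
wrong-way maps of \cite{HS} and their recent generalization \cite{CK}. The
latter require a Thom isomorphism, which is not known in general. Our
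construction uses none.

Instead we quantize $S$ by semiclassical Fourier integral operators. The idea
that Lagrangian subgroupoids give algebras of such operators goes back to
Guillemin and Sternberg \cite{GS79}. Lescure and Vassout \cite{LV} developed a
calculus of Fourier integral operators that act on a Lie groupoid by
convolution, and the half-densities that occur as symbols of associative
products are studied in \cite{CL}. Our use of the triple Maslov index follows
its role in the Weil representation \cite{LiV}. Two further ingredients are
needed. The first is a uniform bound for Fourier integral operators \emph{from
one groupoid $C^*$-algebra to another} (Lemma \ref{bound}). The second is the
fact that the Maslov cocycle of $S$ is always a limit of coboundaries (Lemma
\ref{negl}).

Section 2 introduces the two categories, Section 3 contains the analysis, and
Section 4 constructs the functor. The main results are Theorem \ref{main} and
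Corollary \ref{cor}.

\medskip
\textbf{Notation}
Manifolds are Hausdorff, second countable and of pure dimension. A groupoid $G$
has base $G_0$, arrows $G_1$, composable pairs $G_2$, source $s$, target $t$
and inversion $I$. The rank of $A(G)$ is $k_G$. ``Source simply connected''
includes source connected. The simplicial coboundary on functions and forms is
$\delta$, so that $\delta b(g_1,g_2)=b(g_1)+b(g_2)-b(g_1g_2)$. A \emph{cocycle}
is a real function $\nu$ on $G_2$ with $\delta\nu=0$. Pullbacks along evident
maps are often suppressed.

\section{The categories}
\subsection{The category $\SLG$ of Lie groupoids and symplectic equivalences}
The cotangent bundle $T^*G$, with Liouville form $\theta$ and
$\omega=d\theta$, is a symplectic groupoid over $A^*(G)$ \cite{CDW}. The graph
of its multiplication is the conormal bundle of the graph of multiplication in
$G$, with the signs of the two factors reversed. Its inversion is $-I^*$, and
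$\delta\theta=0$. The fiberwise dilations $\ep_r$ are functors, and $p=\ep_0$
is the projection onto the zero section $G$. Hence the homotopy operator that
the dilations define on forms commutes with $\delta$.

\begin{definition}
A symplectic equivalence from $G$ to $H$ is a left and right principal
$T^*G$-$T^*H$ bibundle $S$ with a symplectic form $\omega_S$, such that the
pullback of $\omega_S$ under either action is the sum of the forms of the two
factors. The objects of $\SLG$ are the Lie groupoids. Its arrows are the
isomorphism classes of symplectic equivalences, composed by the tensor product
of bibundles.
\end{definition}

This is Xu's equivalence of symplectic groupoids \cite{X1}. We write $ST$ for
the product of $S$, from $G$ to $H$, and $T$, from $H$ to $K$. The unit at $G$
is $T^*G$, and each $S$ has an inverse $S^{-1}$. An equivalence bibundle $M$
between $G$ and $H$ gives the arrow $T^*M$ \cite{L1}. If $G$ and $H$ are source
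simply connected, the arrows from $G$ to $H$ are exactly the Morita
equivalences between $A^*(G)$ and $A^*(H)$ \cite{X2,L2}.

Since $\dim S=\dim G_1+\dim H_1$, these two dimensions have the same parity.
\emph{Until the last step of the proof of Theorem \ref{main} we assume that
$\dim G_1=\dim H_1=n$.} The kernels of the two base maps of $S$ are then
$n$-dimensional and symplectically orthogonal. A Lagrangian complement of one
exists and is also a complement of the other. So every point of $S$ lies on a
\emph{Lagrangian bisection}, that is, a Lagrangian submanifold on which both
base maps are open embeddings.

An \emph{atlas} of $S$ is a countable family $(L_j)_{j\in J}$ of Lagrangian
bisections whose images cover $A^*(G)$ and $A^*(H)$. It defines a groupoid
\[
\Lambda=\{(u,\xi,\xi',v)\in U\times T^*G\times T^*H\times U\mid \xi v=u\xi'\}
\quad\mbox{over}\quad U=\coprod_jL_j,
\]
with functors $e:\Lambda\to T^*G$ and $e':\Lambda\to T^*H$. Each of these
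identifies $\Lambda$ with the pullback of a groupoid to an open cover of its
base, and $e^*\omega=e'^*\omega$. Let $H_J$ be the product of $H$ and the pair
groupoid of $J$. By means of $e'$ and the indices, we regard $\Lambda$ as the
restriction of $T^*H_J$ to an open subset of its base. Products of bisections
turn atlases of $S$ and $T$ into an atlas of $ST$, with groupoid
$\Lambda_S\times_{T^*H}\Lambda_T$.

We use the usual invariance of groupoid cohomology under open covers
\cite{Beh}. For forms of any fixed degree, $e^*$ is an isomorphism on
$\delta$-cohomology. A homotopy inverse $e_!$ is given by averaging over lifts
with a partition of unity. Hence $e^*$ is also an isomorphism on the total
cohomology $H_{dR}$ of $d$ and $\delta$. The same is true of $e'^*$ and of
restriction to a subatlas.

The form $\alpha=e'^*\theta-e^*\theta$ satisfies $d\alpha=\delta\alpha=0$. It
defines a class $\kappa(S)\in H^2_{dR}(T^*G)$, which is independent of the
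atlas, as one sees from the union of two atlases. We call $S$ \emph{exact} if
$\kappa(S)=0$. A \emph{potential} for an atlas is a smooth real function $\psi$
on $\Lambda$ with
\begin{equation}\label{pot}
d\psi=\alpha,\qquad\delta\psi=0.
\end{equation}
For $r>0$ let $S_r$ be $S$ with the form $r\omega_S$ and with both actions
composed with $\ep_r^{-1}$. Put $S^*=(e^*)^{-1}e'^*$ on $H_{dR}$.

\begin{lemma}\label{exact}
\begin{enumerate}
\item If $S$ is exact, an atlas with simply connected members has a potential.
\item A potential for an atlas $U^0$ extends to the union of $U^0$ with any
atlas whose members are simply connected.
\item One has $\kappa(ST)=\kappa(S)+S^*\kappa(T)$, $\kappa(S_r)=r\kappa(S)$ and
$S_r^*=S^*$. In particular, $S^\sharp=S\,S_2^{-1}S$ is always exact.
\end{enumerate}
\end{lemma}
\begin{proof}
1. We have $\alpha=d\psi+\delta\eta$, where $\delta\psi=0$ and $\eta$ is a
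closed form on $U$. Write $\eta=df$ and take $\psi+\delta f$.

2. The $\delta$-complexes of forms that vanish over $U^0$ are acyclic. So the
potential extends to a function $\psi$ with $\delta\psi=0$, and
$\alpha-d\psi=\delta\eta$ with $\eta|_{U^0}=0$. From $\delta d\eta=0$ we get
$d\eta=0$. Hence $\eta=df$ with $f|_{U^0}=0$, and $\psi+\delta f$ is the
extension.

3. The forms $\alpha$ add up on the product atlas. An atlas of $S$ is an atlas
of $S_r$, with $e,e'$ replaced by $\ep_re,\ep_re'$. Now
$\ep_r^*\theta=r\theta$, while $\ep_r^*$ is the identity on $H_{dR}$ by the
homotopy formula. Finally, $\kappa(S^\sharp)=(1-2+1)\kappa(S)$.
\end{proof}

\subsection{The category $\Ec$ of $C^*$-algebras and asymptotic morphisms}
\begin{definition}
The objects of $\Ec$ are the separable $C^*$-algebras, and the arrows from $A$
to $B$ form the Connes--Higson group $E(A,B)$.
\end{definition}

We need the following facts \cite{CH,GHT}. Let
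$\A B=C_b((0,1],B)/C_0((0,1],B)$, with variable $\hbar$. A homomorphism
$A\to\A^kB$ has a class in $E(A,B)$, which is invariant under homotopies
$A\to\A^kC([0,1],B)$. The product of $\phi:A\to\A B$ and $\phi':B\to\A C$ is
represented by $\A(\phi')\phi:A\to\A^2C$. We write elements of $\A^2C$ as
functions of $(\hbar,\hbar')$, where $\hbar'\to0$ first. A homomorphism into
$\A C$ keeps its class when it is regarded as constant in $\hbar'$. To pass from
the diagonal to the iterated limit we shall use
\begin{equation}\label{hr}
\hbar_r=\min(\hbar,\hbar'/r),\qquad 0\le r\le1.
\end{equation}
Thus $\hbar_0=\hbar$, and $\hbar_1=\hbar'$ for small $\hbar'$. Morita
equivalences are invertible in $\Ec$, and $E(A,B)=KK(A,B)$ for nuclear $A$.

Fix on each Lie groupoid a smooth right Haar system $\lambda_x$, with
associated left system $\lambda^x$, and a positive density $dx$ on the base.
Put $dg=d\lambda_x(g)\,dx$. The modular function $\Delta_G=I^*(dg)/dg$ is a
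smooth positive character. A smooth cocycle $\nu$ defines a product and an
involution on $\cci(G)$ by
\begin{align*}
a*b(g)&=\int a(gk^{-1})\,b(k)\,e^{i\nu(gk^{-1},k)}\,d\lambda_{s(g)}(k),\\
a^*(g)&=e^{-i\hat\nu(g)}\,\overline{a(g^{-1})},
\end{align*}
where $\hat\nu(g)=\nu(g,g^{-1})+\nu(t(g),t(g))=\hat\nu(g^{-1})$. The full
completion is $C^*(G,\nu)$, with norm $\|\cdot\|_\nu$. By Renault's
disintegration theorem \cite{Ren}, a $*$-homomorphism from $\cci(G)$ to a
$C^*$-algebra extends to $C^*(G,\nu)$ provided it is bounded for the supremum
norm on the functions supported in each compact set. All asymptotic morphisms
and homotopies below are extended in this way.

\begin{definition}
A smooth cocycle $\nu$ is flat if $d\nu=\delta\eta$ for some 1-form $\eta$. It
is negligible if, in addition, it is a locally uniform limit of coboundaries of
continuous functions.
\end{definition}

Both properties are preserved by sums and by pullback along smooth functors,
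and smooth coboundaries have both.

\begin{lemma}\label{descend}
A flat cocycle $\mu$ on $\Lambda$ has the form $(pe)^*\nu+\delta b$, with $\nu$
a flat cocycle on $G$ and $b$ smooth. If $\mu$ is negligible, $\nu$ may be
chosen negligible. The same holds for $e'$ and $H$.
\end{lemma}
\begin{proof}
The cocycle $\mu$ is cohomologous to $e^*\mu_1$, where $\mu_1=e_!\mu$. As $e^*$
is injective on the cohomology of 1-forms, $d\mu_1=\delta\eta$ for some $\eta$.
If $\mathcal H$ is the homotopy operator of the dilations, then
$\mu_1-p^*\mu_1=\mathcal Hd\mu_1=\delta\mathcal H\eta$. Let $\nu$ be the
restriction of $\mu_1$ to the zero section. The second claim holds because
$e_!$ commutes with $\delta$ and with locally uniform limits.
\end{proof}

\begin{lemma}\label{untwist}
A negligible cocycle $\nu$ determines an invertible class
$\Theta_\nu\in E(C^*(G,\nu),C^*(G))$. A smooth family $(\nu_r)_{r\in[0,1]}$ of
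negligible cocycles determines such a class for $G\times[0,1]$, compatible with
evaluation at each $r$.
\end{lemma}
\begin{proof}
By linear interpolation there is a continuous path $b_\hbar$ of continuous
functions with $\delta b_\hbar\to\nu$ locally uniformly. Then
$a\mapsto e^{ib_\hbar}a$ is an asymptotic morphism from $C^*(G,\nu)$ to
$C^*(G)$. Its class $\Theta_\nu$ does not depend on the path, since the paths
form a convex set. Multiplication by $e^{-ib_\hbar}$ goes in the opposite
direction. Multiplication by $e^{\pm i(b_\hbar-b_{\hbar_r})}$ gives homotopies
from the identities to the two products, because
$\delta(b_\hbar-b_{\hbar_r})\to0$ as $\hbar\to0$, uniformly in $\hbar'$ and
$r$. For a family, a partition of unity in $r$ shows that $(\nu_r)$ is a
locally uniform limit of coboundaries on $G\times[0,1]$, and the same
construction applies.
\end{proof}

\section{Fourier integral operators between groupoid $C^*$-algebras}
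In this section we fix an atlas of $S$ with a potential $\psi$.

\subsection{The symbol calculus}
We first state what we use from semiclassical analysis; see \cite{Dui,GS},
together with \cite[Sect.\ 3.2]{Hor} for signatures and \cite{DG} for clean
composition. Functions are identified with half-densities by means of $dg$.

Let $L\subset T^*X$ be a Lagrangian submanifold and $\psi$ a primitive of
$\theta|_L$. The space $\CL(L,\psi)$ consists of the finite sums of integrals
\[
(2\pi\hbar)^{-N/2}\int_{\R^N}e^{i\varphi(x,\vartheta)/\hbar}
a(x,\vartheta,\hbar)\,d\vartheta\;|dx|^{1/2}
\]
and of terms that are $O(\hbar^\infty)$ in $\cci$. Here $\varphi$ is a
nondegenerate phase function for a part of $L$, with critical value $\psi$, and
$a$ is bounded in $\cci$. All families are continuous in $\hbar$. Write
$\sgn\varphi$ for the signature of the possibly degenerate form
$\varphi''_{\vartheta\vartheta}$, regarded as a function on $L$.

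\begin{itemize}
\item[(F1)] For two phase functions of $L$, the difference
$\sgn\varphi-\sgn\tilde\varphi$ is locally constant. The \emph{symbol}
$e^{i\pi\sgn\varphi/4}\,a\,|dx\,d\vartheta/d\varphi'_\vartheta|^{1/2}$ is a
half-density on $L$, invariantly defined modulo $O(\hbar)$. It vanishes
precisely on $\hbar\CL(L,\psi)$. Every compactly supported half-density that is
locally $e^{i\pi\sgn\varphi/4}$ times a smooth one is a symbol. (We have thus
trivialized the Maslov bundle pointwise, so that symbols are only Borel.)

\item[(F2)] Let an operator between $n$-manifolds have its kernel in
$(2\pi\hbar)^{-n/2}\CL$, for the graph of a local symplectomorphism. Dividing
by the Liouville half-density makes its symbol a function. The operator maps
each space $\CL$ into the space $\CL$ of the transformed Lagrangian. Phase
functions and primitives add. Symbols multiply, with the extra factor
$e^{i\pi\iota/4}$, where
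\[
\iota=\sgn(\varphi_1+\varphi_2)-\sgn\varphi_1-\sgn\varphi_2.
\]
In the first term the intermediate variables count as fiber variables.

\item[(F3)] If a composition is clean, its result belongs to the space $\CL$ of
the composed Lagrangian, up to a power of $\hbar$ that depends only on the
orders, the dimensions and the excess. Its symbol is the fiber integral of the
product of the symbols against a nowhere vanishing density.
\end{itemize}

By a \emph{pseudodifferential operator} we mean an operator as in (F2) for the
identity map. Its microsupport is thus compact. Delta distributions along
submanifolds have amplitudes of noncompact support, but they will always be
composed with operators that cut this support down to a compact set.

For Lagrangian subspaces $l_1,l_2,l_3$ of a symplectic vector space, let
$\tau(l_1,l_2,l_3)$ be the signature of the quadratic form $\omega(v_1,v_2)$ on
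the space of triples $v_j\in l_j$ with $v_1+v_2+v_3=0$. This is Wall's form of
the triple index \cite{Wall,CLM,LiV}. It is antisymmetric, additive under
direct sums, and odd in $\omega$, and it satisfies
\begin{equation}\label{chain}
\tau(l_0,l_1,l_2)+\tau(l_0,l_2,l_3)-\tau(l_0,l_1,l_3)=\tau(l_1,l_2,l_3).
\end{equation}
Directly from the definition,
\begin{equation}\label{vanish}
l_0\cap(l_1+l_2)=l_0\cap l_1+l_0\cap l_2\quad\Longrightarrow\quad
\tau(l_0,l_1,l_2)=0.
\end{equation}
The next formula is classical, and we include the proof to fix signs.

\begin{lemma}\label{iota}
Consider a composable pair of points of canonical relations
$C_1\subset T^*X\times T^*Y$ and $C_2\subset T^*Y\times T^*Z$. Let $V$ be the
vertical tangent space of $T^*Y$, and let $l_j$ consist of the tangent vectors
to $T^*Y$ that $TC_j$ relates to a vertical vector. Then
$\iota=\tau(l_1,l_2,V)$. In particular, $\iota=\iota(C_1,C_2)$ does not depend
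on the phase functions.
\end{lemma}
\begin{proof}
For any quadratic form $B$ and subspace $W$ one has
$\sgn B=\sgn B|_W+\sgn B|_{W^\perp}$. Apply this to the Hessian of
$\varphi_1+\varphi_2$ in $(y,\vartheta_1,\vartheta_2)$ and to
$W=\{\dot y=0\}$. The first term is $\sgn\varphi_1+\sgn\varphi_2$. The space
$W^\perp$ consists of the pairs $(\dot y,\dot\eta_1)\in l_1$,
$(\dot y,\dot\eta_2)\in l_2$. On it
$B=\langle\dot\eta_2-\dot\eta_1,\dot y\rangle$, which is the form that defines
$\tau(l_1,l_2,V)$.
\end{proof}

Let $m_G$ denote both the convolution $\cci(G\times G)\to\cci(G)$, twisted by
$\nu$, and its canonical relation, which is multiplication in $T^*G$. The Haar
system is given by a density $da$ on the fibers of $A(G)$. Its dual $da^*$
defines a density $\rho_G=dx\,da^*$ on $A^*(G)$.

\begin{lemma}\label{conv}
The kernel of $m_G$ is microlocally in $(2\pi\hbar)^{k_G/2-n}\CL$, with
primitive zero and with phase functions of signature zero. Its symbol on
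$(T^*G)_2$ is $e^{i\nu}(\Omega\otimes\Omega/\rho_G)^{1/2}$, where $\Omega$ is
the Liouville density.
\end{lemma}
\begin{proof}
The kernel is $e^{i\nu}$ times the measure $dv=dg_1dg_2/dx$ on the graph
$g=g_1g_2$, which has codimension $2n-k_G$. Choose defining functions $f$ for
the graph with $dv\,df=dg\,dg_1dg_2$. The measure is then $\delta(f)$, with
phase $\langle\vartheta,f\rangle$ and symbol $|dv\,d\vartheta|^{1/2}$. The
kernel of the derivative of multiplication is $A_x(G)$, with $x=s(g_1)$, and
invariance of the Haar system gives $dv=dg\,da$. So $df=dg_1dg_2/da$ on the
normal space $(T_{g_1}G\oplus T_{g_2}G)/A_x(G)$. Dually,
$d\vartheta=d\xi_1d\xi_2/da^*$, and the formula follows.
\end{proof}

\subsection{Norm estimates}
Let $\CF$ be the space of operators $\cci(G)\to\cci(H_J)$ that are
$(2\pi\hbar)^{(k_G-k_H)/2}$ times an operator as in (F2), for the relation
$\{(\gamma,e(\gamma))\mid\gamma\in\Lambda\}$ and the primitive $\psi$. Their
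symbols are functions on $\Lambda$. Let $\CB$ be the space of operators
$\cci(G\times G)\to\cci(H_J)$ with kernel in $(2\pi\hbar)^{k_G-k_H/2-n}\CL$,
for the relation
\[
\mathcal C=\{(\gamma,\xi_1,\xi_2)\mid e(\gamma)=\xi_1\xi_2\}
\]
and the primitive $\psi(\gamma)$. By Lemma \ref{conv} and $\delta\psi=0$, both
$Fm_G$ and $m_H(F\otimes F)$ are microlocally in $\CB$ when $F\in\CF$. Here
$m_H$ is the convolution of $H_J$. In what follows, constants are independent
of $\hbar$ and of the functions $a,b$.

\begin{lemma}\label{psdo}
Let $\nu,\nu'$ be smooth cocycles on $G$. Let $R$ be a pseudodifferential
operator on the manifold $G_1$, or multiplication by an element of $\cci(G)$.
Then $\|Ra\|_{\nu'}\le C\|a\|_\nu$. For fixed supports, $C$ is controlled by
finitely many seminorms of the amplitude and the remainder.
\end{lemma}
\begin{proof}
Let $Y=\{(g_1,g_2)\mid s(g_1)=s(g_2)\}$, with the submersion
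$\pi(g_1,g_2)=g_1g_2^{-1}$. A function $f\in\cci(Y)$ is a family of integral
kernels on the spaces $L^2(\lambda_x)$. Let $\|f\|_\op$ be the supremum of
their operator norms. Use local coordinates $(x,v_1,v_2)$, where $x=s(g_j)$ and
$v_j$ is a fiber coordinate of $g_j$. A Fourier expansion in these coordinates
shows that multiplication by $\zeta\in\cci(Y)$ is bounded for $\|\cdot\|_\op$.
The regular representations have kernel $\pi^*a$ times a smooth phase, so
\begin{equation}\label{up}
\|\zeta\,\pi^*a\|_\op\le C\|a\|_\nu.
\end{equation}

Put $\pi_!f(g)=\int f(gk,k)\,d\lambda^{s(g)}(k)$. We claim that, for $f$
supported in a fixed compact set,
\begin{equation}\label{down}
\|\pi_!f\|_{\nu'}\le C\|f\|_\op.
\end{equation}
Disintegrate a representation of $C^*(G,\nu')$ into a quasi-invariant measure
$\mu$, with modular function $\Delta$, and a projective representation $u_g$.
For a vector $\xi$ put
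$\tilde\xi(g)=\chi(g)\Delta(g)^{1/2}u_g^*\xi(t(g))$, where $\chi$ is the
indicator function of a large compact set. Then $\|\tilde\xi\|\le C\|\xi\|$ in
$L^2(d\lambda_x\,d\mu(x))$. The substitution $g=g_1g_2^{-1}$ turns the matrix
coefficient of $\pi_!f$ between $\xi$ and $\eta$ into
\[
\iiint f(g_1,g_2)\,e^{i\nu'(g_1g_2^{-1},g_2)}
\langle\tilde\xi(g_1),\tilde\eta(g_2)\rangle\,
d\lambda_x(g_1)\,d\lambda_x(g_2)\,d\mu(x).
\]
The phase is a smooth multiplier, and (\ref{down}) follows.

Since $\pi_!(\zeta\pi^*a)=(\pi_!\zeta)a$, the lemma holds for multiplication
operators. By (\ref{up}), a set that is bounded for $\|\cdot\|_\nu$ is bounded
in the space of distributions. Operators whose kernels are $O(\hbar^\infty)$ in
$\cci$ therefore have norm $O(\hbar^\infty)$.

We may now assume that $R$ has small support. Choose coordinates $(g,z)$ on $Y$
in which $\pi(g,z)=g$, and a bump function $\zeta(z)$ of integral one. Choose a
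pseudodifferential operator $R'$ in $z$ with $R'\zeta=\zeta+O(\hbar^\infty)$.
In the coordinates $y=(x,v_1,v_2)$, the operator $R\otimes R'$ is again
pseudodifferential. Up to $O(\hbar^\infty)$ it is therefore an integral of the
maps
\[
f\mapsto e^{i\langle k,y\rangle}f(y+\hbar l)
\]
against the Fourier transform of its full symbol, which is bounded in
$L^1(dk\,dl)$. Each of these maps is isometric for $\|\cdot\|_\op$ if Lebesgue
measure is used on the fibers, and the change of measure is a smooth
multiplier. So $R\otimes R'$ is uniformly bounded for $\|\cdot\|_\op$. Apply it
to $a\otimes\zeta$, with $a$ cut off to the chart, and integrate over $z$. The
result is $(1+O(\hbar^\infty))Ra$. Integration over $z$ is $\pi_!$ after a
smooth multiplier, so (\ref{up}) and (\ref{down}) give the estimate for small
$\hbar$. For $\hbar$ bounded away from zero, the kernels of $R$ are bounded in
$\cci$.
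\end{proof}

\begin{lemma}\label{bound}
Let $\nu$ and $\nu'$ be smooth cocycles on $G$ and $H$. For $F\in\CF$ and
$B\in\CB$,
\[
\|Fa\|_{\nu'}\le C\|a\|_\nu,\qquad
\|B(a\otimes b)\|_{\nu'}\le C\|a\|_\nu\|b\|_\nu.
\]
\end{lemma}
\begin{proof}
The kernels have compact support, so by Lemma \ref{psdo} we may take
$\nu=\nu'=0$. Fix $\gamma_0\in\Lambda$. We first construct one uniformly
bounded element of $\CF$ that is elliptic at $\gamma_0$.

Let $K_1,K_2$ be the kernels of elements of $\CF$, with small microsupports
near $\gamma_0$ and near the unit $s(\gamma_0)$, respectively. The functions
$\Xi_j(g)=K_j(\cdot,g)^*$ are vectors in the Hilbert module
$L^2(G,dg)\otimes C^*(H_J)$, on which $C^*(G)$ acts by left convolution. Put
$F_{jk}(a)=\langle\Xi_j,a*\Xi_k\rangle$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\|F_{12}(a)\|\le\|\Xi_1\|\,\|\Xi_2\|\,\|a\|.
\end{equation}
The kernel of $F_{jk}$ is
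\[
(h,g)\mapsto\iint K_j(hh',gg')\,\overline{K_k(h',g')}\,\Delta_G(g')^{-1}\,
d\lambda^{s(h)}(h')\,d\lambda^{s(g)}(g').
\]
This is a convolution on $H_J\times G$. The Lagrangian
$\{(\gamma,-e(\gamma))\}$ of the $K_j$ is a Lie subgroupoid of
$T^*(H_J\times G)$, isomorphic to $\Lambda$. Two of its points, or two of its
tangent vectors, are composable in the ambient groupoid exactly when they are
composable in the subgroupoid. The composition is therefore clean, and its
fibers are those of the submersion
$(\gamma_1,\gamma_2)\mapsto\gamma_1\gamma_2^{-1}$ of $\Lambda$. The primitive
is $\psi(\gamma_1)-\psi(\gamma_2)=\psi(\gamma_1\gamma_2^{-1})$. By (F3) there
is a number $d$, \emph{the same for all $j,k$}, such that
$\hbar^dF_{jk}\in\CF$. Take amplitudes independent of $\hbar$, with $K_1$
elliptic at $\gamma_0$. The symbol of $K_2$ can then be chosen so that the
fiber integral at $\gamma_0$ is nonzero. Thus $F_0=\hbar^dF_{12}$ is elliptic
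at $\gamma_0$, and its microsupport is close to $\gamma_0$.

To estimate $\Xi_j$, note that $\langle\Xi_j,\Xi_j\rangle=F_{jj}(\mathbf 1)$,
where the convolution unit $\mathbf 1$ is the measure $dx$ on $G_0\subset G_1$.
Microlocally, $\mathbf 1$ lies in $\hbar^{-k_G/2}\CL(A^*(G),0)$. The
microsupport of $F_{jj}$ is close to a unit of $\Lambda$, and there $e(\gamma)$
is a unit only if $\gamma$ is. Moreover $\psi$ vanishes on units. By (F2) and
the normalization of $\CF$,
\[
\hbar^d\langle\Xi_j,\Xi_j\rangle\in\hbar^{-k_H/2}\CL(A^*(H_J),0).
\]
Here $A^*(H_J)$ is the conormal bundle of the unit space. A function in this
class has fixed compact support and is
$O(\hbar^{-k_H}(1+\varrho/\hbar)^{-N})$ for all $N$, where $\varrho$ is the
distance to the units. The source and target fibers have dimension $k_H$ and
are transverse to the units, so the integrals of its absolute value over these
fibers are bounded. They dominate the $C^*$-norm. Hence
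$\hbar^d\|\Xi_j\|^2\le C$, and $F_0$ is uniformly bounded by (\ref{CS}).

If $F\in\CF$ is microsupported sufficiently near $\gamma_0$, repeated division
of symbols and asymptotic summation give $F=F_0R+O(\hbar^\infty)$, with $R$
pseudodifferential. Lemma \ref{psdo} and a partition of unity now prove the
first estimate.

The projection $\mathcal C\to T^*G\times T^*G$ is an immersion, and $m_G$ is
elliptic. In the same way, therefore, $B$ is a finite sum of operators
$F_0m_GR$ up to $O(\hbar^\infty)$, with $R$ pseudodifferential on $G\times G$
and of small microsupport. A Fourier expansion of its full symbol gives
$R=\sum_lR_l\otimes R_l'$, where the factors have fixed supports and rapidly
decreasing seminorms. By the first estimate and Lemma \ref{psdo},
\[
\|F_0m_GR(a\otimes b)\|\le C\sum_l\|R_la\|\,\|R'_lb\|\le C'\|a\|\,\|b\|.
\]
This proves the second estimate.
\end{proof}

\subsection{The Maslov cocycle}
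We also write $F$ for the canonical relation of $\CF$. The signature factors in
$m_H(F\otimes F)$ and $Fm_G$ differ by $e^{ic}$, where
\[
c=\frac\pi4\bigl(\iota(m_H,F\times F)-\iota(F,m_G)\bigr).
\]
This is a bounded Borel function on $\Lambda_2$.

Let $V^G,V^H\subset T\Lambda$ be the pullbacks under $e,e'$ of the vertical
distributions. At a composable pair, let
\[
M\subset T_{\gamma_1\gamma_2}\Lambda\oplus\overline{T_{\gamma_1}\Lambda}
\oplus\overline{T_{\gamma_2}\Lambda}
\]
be the tangent space of the graph of multiplication, where a bar reverses the
symplectic form. A field $V$ of Lagrangian subspaces of $T\Lambda$ defines a
Lagrangian subspace of this sum, again called $V$. For three such fields,
(\ref{chain}) becomes
\begin{equation}\label{three}
\tau(M,V,V'')=\tau(M,V,V')+\tau(M,V',V'')+\delta\,\tau(V,V',V''),
\end{equation}
where the last $\tau$ is a function on $\Lambda$.

Call a real function $\beta$ on $\Lambda$ a \emph{Maslov phase} if
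$\beta-\frac\pi4\sgn\varphi$ is smooth for each local phase function $\varphi$
of $F$. Maslov phases exist by (F1) and a partition of unity, and any two
differ by a smooth function.

\begin{lemma}\label{maslov}
One has $c=\frac\pi4\tau(M,V^H,V^G)$, $c(\gamma,\gamma^{-1})=0$ and
$\delta c=0$. If $\beta$ is a Maslov phase, $c+\delta\beta$ is a smooth flat
cocycle.
\end{lemma}
\begin{proof}
The kernel of $Fm_G$ arises from that of $m_G$ by applying
$F\otimes1\otimes1$. The kernel of $m_H(F\otimes F)$ arises from that of $m_H$
by applying $1\otimes F^t\otimes F^t$. Identity factors do not change
signatures. With $W=V^H\oplus V^G\oplus V^G$, Lemma \ref{iota} gives
\[
\tfrac4\pi c=\tau(W,M,V^H)-\tau(W,M,V^G).
\]
Also $\tau(W,V^G,V^H)=0$, since two of the subspaces agree in each summand. The
first formula now follows from (\ref{chain}). Inversion is antisymplectic,
reverses products, and preserves $V^G$ and $V^H$. Hence
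$c(\gamma_2^{-1},\gamma_1^{-1})=-c(\gamma_1,\gamma_2)$, which gives the second
formula.

Define the index of a chain of relations as the signature of the sum of their
phase functions minus the sum of the individual signatures. Suppose that a
subchain is replaced by another one with the same composite. By Lemma
\ref{iota}, the index changes by the difference of the indices of the two
subchains. Two such replacements lead from $Fm_G(m_G\times1)$ to
$m_H(m_H\times1)(F\times F\times F)$, and they raise the index by
$\frac4\pi(c(\gamma_1\gamma_2,\gamma_3)+c(\gamma_1,\gamma_2))$. For the other
bracketing the increase is
$\frac4\pi(c(\gamma_1,\gamma_2\gamma_3)+c(\gamma_2,\gamma_3))$. Products of
vertical vectors are vertical, so Lemma \ref{iota} gives
$\iota(m,m\times1)=\iota(m,1\times m)=0$ for $m=m_G,m_H$. The initial and the
final index therefore do not depend on the bracketing, and $\delta c=0$.

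Finally, choose phase functions $\varphi$ near $\gamma_1$, $\gamma_2$ and
$\gamma_1\gamma_2$. Then $\frac4\pi c+\delta\sgn\varphi$ is the difference of
the signatures of two phase functions for $\mathcal C$, so it is locally
constant. Thus $c+\delta\beta$ is smooth. Its differential is $\delta\eta$,
where $\eta=d(\beta-\frac\pi4\sgn\varphi)$ is globally defined by (F1).
\end{proof}

The next lemma is the point at which we use the zero sections of both cotangent
groupoids.

\begin{lemma}\label{negl}
The cocycle $\mu=c+\delta\beta$ is negligible.
\end{lemma}
\begin{proof}
Choose a Borel section of $U\to A^*(G)$ that maps compact sets to relatively
compact sets. It defines a Borel functor $j:T^*G\to\Lambda$ with the same
property and with $ej=\mathrm{id}$. Put $q=jpe$, and define $q'$ likewise from
$e'$. Since $peq=pe$, Lemma \ref{descend} shows that $q^*\mu-\mu$ is the
coboundary of a locally bounded Borel function. The same holds for $q'$, and
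hence for every power of $\Pi=qq'$.

For $u\in U$ let $O_u$ be the tangent space of the symplectic leaf through $u$,
and put $\rk u=\dim O_u$. This number is constant on orbits. The Hamiltonian
vectors of functions pulled back from $G_0$ span an isotropic subspace
$l^G_u\subset O_u$, whose dimension is the rank of the anchor of $A(G)$ at
$pe(u)$. On the zero section the rank of the Poisson tensor is twice that of
the anchor. Hence
\[
\rk q(u)=2\dim l^G_u\le\rk u,
\]
with equality if and only if $l_u^G$ is Lagrangian in $O_u$. The same applies
to $q'$ and the corresponding subspace $l^H_u$. Let $\Sigma\subset U$ be the
invariant Borel set on which both equalities hold. For any $u$, the sequence
$\rk\Pi^k(u)$ is nonincreasing, hence eventually constant. From then on $q'$
does not lower the rank of $\Pi^k(u)$. Neither does $q$, because $e\Pi^k(u)$
lies in the zero section for $k\geq1$. Thus
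\begin{equation}\label{absorb}
\Pi^k(u)\in\Sigma\quad\mbox{for all sufficiently large }k.
\end{equation}

We claim that over $\Sigma$ the cocycle $c$ is the coboundary of a bounded
Borel function. Put $Z=\ker ds\cap\ker dt\subset T_\gamma\Lambda$. In a
symplectic groupoid $Z$ is isotropic and $Z^\perp=dt^{-1}(O_{t(\gamma)})$.
Moreover $(dt,ds)$ identifies $Z^\perp/Z$ with
$O_{t(\gamma)}\oplus O_{s(\gamma)}$, the two leaf forms being taken with
opposite signs. Over $\Sigma$, therefore,
\[
W^G_\gamma=\{v\mid dt(v)\in l^G_{t(\gamma)},\ ds(v)\in l^G_{s(\gamma)}\}
\]
is a Borel field of Lagrangian subspaces, and so is its analogue $W^H$.

If $v\in V^G\cap Z^\perp$, then $dt(v)$ and $ds(v)$ are tangent to the leaves
and annihilate the functions pulled back from $G_0$. They are thus orthogonal
to $l^G$, and so lie in $l^G$. The Lagrangian subspace $(V^G\cap Z^\perp)+Z$ is
therefore contained in $W^G$, and hence equal to it. It follows that
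$V^G+W^G=V^G+Z$. Now let $(x_1x_2,x_1,x_2)\in M\cap(V^G+W^G)$, and write
$x_i=v_i+z_i$ with $v_i\in V^G$ and $z_i\in Z$. Then $(v_1,v_2)$ and
$(z_1,z_2)$ are composable, with $v_1v_2\in V^G$ and $z_1z_2\in Z$. By
(\ref{vanish}), $\tau(M,V^G,W^G)=0$. Likewise $\tau(M,V^H,W^H)=0$.

Next let $(x_1x_2,x_1,x_2)\in M\cap(W^H+W^G)$. Split each of the three vectors
$dt(x_1)$, $ds(x_1)=dt(x_2)$ and $ds(x_2)$ into a part in $l^H$ and a part in
$l^G$. Choose $v_1,v_2\in W^H$ whose targets and sources are the parts in
$l^H$. They are composable, and $(v_1v_2,v_1,v_2)\in M\cap W^H$. The remainder
lies in $M\cap W^G$. Hence $\tau(M,W^H,W^G)=0$. Two applications of
(\ref{three}) prove the claim.

Extend the Borel function of the claim by zero to a function $b$ on $\Lambda$.
Then $c_1=c-\delta b$ is bounded and vanishes over $\Sigma$. By (\ref{absorb}),
the cocycles $(\Pi^k)^*c_1$ tend to zero pointwise and boundedly. Each of them
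differs from $\mu$ by the coboundary of a locally bounded Borel function.

Let $z$ be a compactly supported signed Radon measure on $\Lambda_2$ that
annihilates the coboundaries of continuous functions. The alternating sum of
its images under the three face maps is zero. So $z$ also annihilates the
coboundaries of locally bounded Borel functions. By dominated convergence,
\[
\int\mu\,dz=\lim_{k\to\infty}\int(\Pi^k)^*c_1\,dz=0.
\]
The Hahn--Banach theorem, applied in $C(\Lambda_2)$, finishes the proof.
\end{proof}

\section{Functoriality of $A^*(G)\mapsto C^*(G)$}
\subsection{The asymptotic morphism of an exact equivalence}
Let $S$ be exact, and choose an atlas with a potential $\psi$. Let $\nu'$ be
any negligible cocycle on $H$, for instance zero. By Lemmas \ref{negl} and
\ref{descend} there are a negligible cocycle $\nu$ on $G$ and a Maslov phase
$\beta$ such that
\begin{equation}\label{beta}
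c+\delta\beta=\nu-\nu'\quad\mbox{on }\Lambda_2.
\end{equation}
On $U$ put $w=(e^*\rho_G/e'^*\rho_H)^{1/2}$. Choose a smooth function
$\chi\ge0$ on $U$ such that $e$ is proper on its support and
\begin{equation}\label{chi}
\sum_{e(u)=\xi}\chi(u)^2w(u)=1\quad\mbox{for all }\xi\in A^*(G).
\end{equation}
We call the atlas together with $(\psi,\nu,\nu',\beta,\chi)$ a set of
\emph{data} for $S$. Define
\begin{equation}\label{sigma}
\sigma(\gamma)=\chi(t(\gamma))\,\chi(s(\gamma))\,
(\Delta_G/\Delta_H)^{1/4}(\gamma)\,e^{i\beta(\gamma)}.
\end{equation}
A \emph{truncation} is an operator $F\in\CF$ whose symbol equals $\sigma$ on
$e^{-1}(D)$, for some compact set $D\subset T^*G$. We call it large if $D$ is
large. Since $e$ is proper on the support of $\sigma$, truncations exist for
every $D$ by (F1). From now on products, involutions and norms are twisted by
$\nu$ and $\nu'$.

\begin{lemma}\label{hom}
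Let $R$ be a pseudodifferential operator on $G_1$. For sufficiently large
truncations $F$ and $\tilde F$,
\begin{align*}
\|(F-\tilde F)Ra\|&\le C\hbar\|a\|,\\
\|F((Ra)^*)-(FRa)^*\|&\le C\hbar\|a\|,\\
\|F(Ra*Rb)-FRa*FRb\|&\le C\hbar\|a\|\,\|b\|.
\end{align*}
\end{lemma}
\begin{proof}
The operator $(F-\tilde F)R$ has symbol zero. It lies in $\hbar\CF$, and Lemma
\ref{bound} applies.

If $F$ has kernel $K$, then $F^\dagger:a\mapsto F(a^*)^*$ has kernel
\[
e^{i(\hat\nu(g)-\hat\nu'(h))}\,\Delta_G(g)\,\overline{K(h^{-1},g^{-1})}.
\]
Since $\psi(\gamma^{-1})=-\psi(\gamma)$, it belongs to $\CF$. Inversion
multiplies the half-density $|dh\,dg|^{1/2}$ by $(\Delta_H\Delta_G)^{1/2}$. So
on $e^{-1}(D^{-1})$ the symbol of $F^\dagger$ is
\[
e^{i(\hat\nu-\hat\nu')}(\Delta_G/\Delta_H)^{1/2}\,
\overline{\sigma(\gamma^{-1})}.
\]
By (\ref{beta}) and $c(\gamma,\gamma^{-1})=0$ we have
$\beta(\gamma)+\beta(\gamma^{-1})=\hat\nu-\hat\nu'$, and the symbol equals
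$\sigma(\gamma)$. Thus $F^\dagger$ is a truncation, and the second estimate
follows from the first.

For the third, consider $B=(Fm_G-m_H(F\otimes F))(R\otimes R)\in\CB$. By Lemma
\ref{conv} and (F2), its symbol at $(\gamma,\xi_1,\xi_2)$ is a multiple of
\[
\sigma(\gamma)e^{i\nu}-\sum\sigma(\gamma_1)\,\sigma(\gamma_2)\,
w(s(\gamma_1))\,e^{i(\nu'+c)(\gamma_1,\gamma_2)}.
\]
The sum is over the factorizations $\gamma=\gamma_1\gamma_2$ with
$e(\gamma_i)=\xi_i$. These correspond bijectively to the points
$u=s(\gamma_1)$ of $U$ above $s(\xi_1)$. By (\ref{beta}), the term for $u$ is
$\sigma(\gamma)e^{i\nu}\chi(u)^2w(u)$. The symbol therefore vanishes by
(\ref{chi}). So $B\in\hbar\CB$, and Lemma \ref{bound} applies again.
\end{proof}

Given a compact subset of $G_1$, choose $R$ microlocally equal to one near the
zero section above it. Then $Ra\to a$ in $\cci(G)$ for every smooth $a$
supported in that set. By Lemmas \ref{bound} and \ref{hom}, the rule
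$a\mapsto(F_\hbar a)_\hbar$, with $F$ large relative to the support of $a$,
defines a $*$-homomorphism
\[
\Phi:C^*(G,\nu)\to\A\bigl(C^*(H,\nu')\otimes\mathfrak K(\ell^2(J))\bigr).
\]
Suppressing the compact operators, we put
\begin{equation}\label{Q0}
Q_0(S)=\Theta_{\nu'}\circ[\Phi]\circ\Theta_\nu^{-1}\in E(C^*(G),C^*(H)).
\end{equation}

We also need smooth families $S^r$, $r\in[0,1]$. Such a family is an
equivalence between $T^*G\times[0,1]$ and $T^*H\times[0,1]$ over $[0,1]$, with
a smooth fiberwise form that makes each fiber a symplectic equivalence. The
members of an atlas are now smooth families of Lagrangian bisections over
relatively open subintervals. They exist by Darboux's theorem with parameters.
Properness on the support of $\chi$ is required in the total space. We call the
family exact if its class $\kappa$, formed with fiberwise differential forms,
is zero. An exact family admits smooth data, because the choices above are made
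by partitions of unity, homotopy operators, and integration of closed forms on
balls.

\begin{lemma}\label{homotopy}
The class $Q_0(S)$ does not depend on the data, and it is constant in exact
smooth families.
\end{lemma}
\begin{proof}
Consider first a smooth family of data. The phase functions and amplitudes of
the truncations may be chosen smooth in $r$. The constants in Lemmas
\ref{psdo}, \ref{bound} and \ref{hom} involve only finitely many derivatives of
these objects, and lower bounds for elliptic symbols, on compact sets. They are
therefore locally uniform in $r$, and hence uniform. The norm of the twisted
algebra of $H_J\times[0,1]$ is the supremum of the norms of its fibers. So we
obtain an asymptotic morphism between the twisted algebras of $G\times[0,1]$
and $H_J\times[0,1]$ which commutes with evaluation at each $r$. By Lemma
\ref{untwist} it gives a class $\tilde Q$ from $C([0,1],C^*(G))$ to
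$C([0,1],C^*(H))$ with
$\mathrm{ev}_r\circ\tilde Q=Q_0(S^r)\circ\mathrm{ev}_r$. The classes
$\mathrm{ev}_r$ are invertible and independent of $r$. Hence $Q_0(S^r)$ is
constant.

For a fixed atlas, the choices of $(\psi,\nu,\nu',\beta)$ form a convex set.
Two functions $\chi$ can be joined by interpolating linearly and then
normalizing. So $Q_0(S)$ depends at most on the atlas. By Lemma \ref{exact},
the union of the given atlas with a fixed atlas of simply connected bisections
admits data. On this union, $\chi$ may be chosen with support in either of the
two atlases. These choices reproduce the two asymptotic morphisms, followed by
corner embeddings of the compact operators. The two classes are therefore
equal.
\end{proof}

\subsection{The map $A^*(G)\mapsto C^*(G)$ as a functor}
For an equivalence bibundle $M$ between $G$ and $H$, let $\CE(M)$ be the
imprimitivity bimodule of \cite{MRW,L2}. It is a completion of $\cci(M)$.

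\begin{theorem}\label{main}
There is a functor $Q:\SLG\to\Ec$ with $Q(G)=C^*(G)$ for every Lie groupoid
$G$, such that
\[
Q(T^*M)=[\CE(M)]
\]
for every equivalence bibundle $M$. In particular, each symplectic equivalence
$S$ from $G$ to $H$ defines an invertible class $Q(S)\in E(C^*(G),C^*(H))$.
\end{theorem}
\begin{proof}
\emph{Step 1: cotangent bundles and units.}
If $\dim G_1=\dim H_1$ and $M$ is an equivalence, then $\dim G_0=\dim H_0$, and
$M$ has local bisections $N_j$ through all points. The conormal bundles of a
countable covering family form an atlas of $T^*M$. For this atlas $e$ is the
cotangent lift of a functor $\underline e$ from an open subgroupoid of $H_J$ to
$G$, which is a local diffeomorphism. Thus $V^G=V^H$, and we may take $\psi$,
$\beta$, $\nu$ and $\nu'$ equal to zero.

On $\coprod N_j$ let $f_1$ be the ratio of the density $da$ of $H$ to that of
$G$, and let $f_2$ be the corresponding ratio for $dx$. Then
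\[
w=(f_1/f_2)^{1/2},\qquad dh=(t^*f_1)(s^*f_2)\,dg,\qquad
(\Delta_G/\Delta_H)^{1/2}=t^*w/s^*w.
\]
Take $\chi=\chi_1w^{-1/2}$, where $\chi_1$ is a function on $\coprod N_j$ whose
square is a partition of unity on $G_0$. Then
$\sigma=(t^*\chi_1)(s^*\chi_1)/s^*w$. This is the symbol of the operator
\begin{equation}\label{strict}
a\mapsto t^*(\chi_1f_1^{-1/2})\;s^*(\chi_1f_1^{-1/2})\;\underline e^*a,
\end{equation}
which does not depend on $\hbar$. Its products with pseudodifferential cutoffs
are truncations, so $\Phi$ is the constant family (\ref{strict}). For
$\phi\in\cci(M)$ put $(\mathcal V\phi)_j(h)=(\chi_1f_1^{-1/2})(y)\,\phi(yh)$,
where $y\in N_j$ lies above $t(h)$. This defines an isometry $\mathcal V$ from
$\CE(M)$ into $\ell^2(J)\otimes C^*(H)$, and (\ref{strict}) is
$a\mapsto\mathcal Va\mathcal V^*$. Hence $Q_0(T^*M)=[\CE(M)]$. Taking $M=G$
shows that $Q_0$ preserves units.

\emph{Step 2: products of exact equivalences.}
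Let $S$, from $G$ to $H$, and $T$, from $H$ to $K$, be exact. Choose data for
$T$, with cocycles $\nu'$ on $H$ and $\nu''$ on $K$. Then choose data for $S$
with the same $\nu'$. On the product atlas of $ST$ put
\[
\psi=\psi_S+\psi_T,\qquad\chi=\chi_S\chi_T,\qquad
\beta=\beta_S+\beta_T+\tfrac\pi4\tau(V^K,V^G,V^H).
\]
By Lemma \ref{iota}, the last term is $\frac\pi4\iota$ for the composition of
the two canonical relations. So $\beta$ is a Maslov phase. By (\ref{three}),
\[
c_{ST}=c_S+c_T+\tfrac\pi4\,\delta\,\tau(V^K,V^H,V^G),
\]
and therefore $c_{ST}+\delta\beta=\nu-\nu''$. Condition (\ref{chi}) holds
because $w=w_Sw_T$. We thus have data for $ST$. Let $F$ be a large truncation
for $S$. Let $F'$ be a truncation for $T$ that is large relative to $F$, acting
entrywise on the finite matrices in the range of $F$. By (F2), $F'F$ is a
truncation for $ST$.

So $\Phi_{ST}$ is represented by $F'_\hbar F_\hbar$, whereas the product of
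$\Phi_S$ and $\Phi_T$ is represented by $F'_{\hbar'}F_\hbar$. We show that
\begin{equation}\label{two}
a\mapsto F'_{\hbar_r}F_\hbar a,
\end{equation}
with $\hbar_r$ as in (\ref{hr}), is a homotopy between them.

The functions $F_\hbar a$ have a common compact support and are bounded in
norm. By nonstationary phase, their local Fourier transforms are
$O(|\eta|^{-N})$ on $|\eta|\ge C_0/\hbar$, for all $N$ and uniformly in
$\hbar$. Here $C_0$ depends only on $F$. Since $\hbar_r\le\hbar$, the same
estimate holds on $|\eta|\ge C_0/\hbar_r$. Choose $R'$ microlocally equal to
one near $\{|\eta|\le C_0\}$ above the common support. Then
\[
\|(1-R'_{\hbar_r})F_\hbar a\|\to0\quad\mbox{as }\hbar\to0,
\]
uniformly in $\hbar'$ and $r$. Take $F'$ large enough for $R'$. The estimates
of Lemma \ref{hom} involve only the $C^*$-norms of their arguments, so they may
be applied at the parameter $\hbar_r$ to the functions $F_\hbar a$ and
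$F_\hbar b$. Combine them with the uniform bound on $F'$ and with Lemma
\ref{hom} for $F$. It follows that (\ref{two}) is multiplicative, preserves the
involution, and is independent of the truncations, up to errors that tend to
zero with $\hbar$, uniformly in $\hbar'$ and $r$.

On functions supported in a fixed compact set, (\ref{two}) is bounded by
$C\|a\|$. It is continuous in $\hbar$ uniformly in $(\hbar',r)$, because a
change of $\hbar$ alters $\hbar_r$ only within the range of that change. It
therefore defines a homotopy with values in $\A^2$, which has the required
ends. The classes $\Theta_{\nu'}$ cancel in (\ref{Q0}), and we obtain
\begin{equation}\label{comp}
Q_0(ST)=Q_0(T)\circ Q_0(S).
\end{equation}

\emph{Step 3: equivalences that are not exact.}
Define $Q(S)=Q_0(S^\sharp)$, with $S^\sharp$ as in Lemma \ref{exact}. The
formulas in part 3 of that lemma hold for fiberwise forms, with the same proof,
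when the dilation factors depend smoothly on $r$. If $S$ is exact, the family
$S\,S_{1+r}^{-1}S$ is exact and joins $S$ to $S^\sharp$. So $Q(S)=Q_0(S)$ in
that case, by Lemma \ref{homotopy}. For arbitrary $S$ and $T$ consider the
family
\[
S\,S_{1+r}^{-1}\,S\,T\,T_{2-r}^{-1}\,S_{2-r}^{-1}\,S\,T\,T_{1+r}^{-1}\,T.
\]
Its class is $(3-(1+r)-(2-r))(\kappa(S)+S^*\kappa(T))=0$. It is isomorphic to
$(ST)^\sharp$ at $r=0$ and to $S^\sharp T^\sharp$ at $r=1$. Lemma
\ref{homotopy} and (\ref{comp}) give $Q(ST)=Q(T)\circ Q(S)$.

\emph{Step 4: arbitrary dimensions.}
Let $G[k]$ be the product of $G$ and the pair groupoid of $\R^k$. Then
$C^*(G[k])=C^*(G)\otimes\mathfrak K(L^2(\R^k))$, which we identify with
$C^*(G)$ in $\Ec$. An equivalence $S$ from $G$ to $H$ gives the equivalence
$S[k,l]=S\times T^*(\R^k\times\R^l)$ from $G[k]$ to $H[l]$. Since $\dim G_1$
and $\dim H_1$ have the same parity, we can choose $k,l$ so that $G[k]$ and
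$H[l]$ have the same dimension. Put $Q(S)=Q(S[k,l])$.

To see that this is well defined, it suffices to show that $Q(S[1,1])=Q(S)$
when the dimensions are already equal. As $S[1,1]^\sharp\cong S^\sharp[1,1]$,
we may assume that $S$ is exact. Multiply each bisection by the unit section of
$T^*(\R\times\R)$, and pull back the remaining data. The operators $F\otimes R$,
with $R$ a pseudodifferential cutoff on $\R\times\R$, are then truncations.
Hence $\Phi_{S[1,1]}=\Phi_S\otimes\mathrm{id}$, as required.

Finally, $S[k,l]\,T[l,l']\cong(ST)[k,l']$ and
$(T^*M)[k,l]=T^*(M\times\R^k\times\R^l)$. The assertions of the theorem thus
follow from Steps 1--3.
\end{proof}

For source simply connected groupoids, the arrows of $\SLG$ are the Morita
equivalences of the associated Poisson manifolds. Theorem \ref{main} therefore
has the following consequence, whose K-theoretic part was predicted in
\cite{L3}.

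\begin{corollary}\label{cor}
Let $G$ and $H$ be source simply connected Lie groupoids such that the Poisson
manifolds $A^*(G)$ and $A^*(H)$ are Morita equivalent, for example isomorphic.
Then $C^*(G)$ and $C^*(H)$ are isomorphic in $\Ec$, and
\[
K_i(C^*(G))\cong K_i(C^*(H)),\qquad i=0,1.
\]
If both algebras are nuclear, they are KK-equivalent. Moreover, the action of
the group of Morita self-equivalences of $G$ on $K_*(C^*(G))$ factors through
an action of the whole Picard group of the Poisson manifold $A^*(G)$.
\end{corollary}

\end{document}
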